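\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,fullpage,theorem}
\usepackage[utf8]{inputenc}

{\theorembodyfont{\slshape}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}}
{\theorembodyfont{\upshape}
\newtheorem{remark}[proposition]{Remark}}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\FF{{\mathcal F}}
\newcommand\JJ{{\mathcal J}}
\newcommand\OO{{\mathcal O}}
\newcommand\Sc{{\mathcal S}}
\newcommand\TT{{\mathcal T}}
\newcommand\ga{{\mathfrak a}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\qed{\hfill$\square$}

\title{The Number of CM-points on a Plane Curve}
\author{Claude}
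\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Luca and Masser asked for the least number $c_d^\ast$ such that all but finitely many non-special plane curves of degree~$d$ have at most $c_d^\ast$ CM-points, and they settled the case ${d=1}$. We find the order of magnitude in every degree: ${d^2+d\le c_d^\ast\le 194d^2}$. Under local conditions on the discriminants no exceptional curves are needed. A non-special curve of degree~$d$, over any field of definition, has at most ${4(p^2+p+1)^2d^2}$ CM-points whose CM-fields split at a given odd prime~$p$. For maximal orders in which all primes up to some $B(d)$ are inert, the optimal bound is exactly ${d^2+d}$.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

A theorem of André~\cite{An98} from 1998 describes the plane curves that have infinitely many CM-points. By a \textsl{curve} we always mean an irreducible algebraic curve in the affine plane. A \textsl{singular modulus} is a value $j(\tau)$ of the modular invariant at a quadratic point~$\tau$ of the upper half-plane~$\HH$. Its \textsl{CM-field} is $\Q(\tau)$, and its \textsl{discriminant} and \textsl{conductor} are those of the multiplier ring of ${\Z\tau+\Z}$. A \textsl{CM-point} is a pair of singular moduli. The \textsl{special curves} are the lines ${x=\xi}$ and ${y=\xi}$, with~$\xi$ a singular modulus, and the curves $Y_0(N)$ defined by the modular polynomials $\Phi_N(x,y)$. André showed that every other curve has only finitely many CM-points.

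Effective proofs were found by Kühne~\cite{Ku12} and by Bilu, Masser and Zannier~\cite{BMZ13}, and Pila~\cite{Pi11} extended the theorem to all dimensions. See~\cite{Fo26,Pi26} for recent work on effectivity. Bounds for the discriminants of the CM-points must depend on the field of definition of the curve. Bounds for their number need not: by Pila's theorem and the automatic uniformity of Scanlon~\cite{Sc04}, the number of CM-points on a non-special curve of degree~$d$ has a finite maximum~$c_d$. This argument says nothing about the size of~$c_d$.

Bilu, Luca and Masser~\cite[Section~1]{BLM17} raised the problem of finding~$c_d$. They also asked for the least number~$c_d^\ast$ that is a valid bound for all non-special curves of degree~$d$ with finitely many exceptions. Their theorem on collinear CM-points is the equality ${c_1^\ast=2}$. We treat all degrees.

\begin{theorem}
\label{thstar}
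For every ${d\ge 1}$ we have ${d^2+d\le c_d^\ast\le 194d^2}$.
\end{theorem}

Interpolation gives only ${d(d+3)/2}$ points. This is the right answer for lines, but by Theorem~\ref{thstar} it is wrong in every higher degree.

The next two theorems admit no exceptional curves. For a set~$\Sc$ of singular moduli, let $c_d(\Sc)$ be the maximal number of points of~$\Sc^2$ on a non-special curve of degree~$d$.

\begin{theorem}
\label{thsplit}
Let~$p$ be an odd prime, and let~$\Sc_p$ be the set of singular moduli, of arbitrary conductor, in whose CM-field~$p$ splits. Then
$$
d^2+d\le c_d(\Sc_p)\le 4(p^2+p+1)^2d^2 .
$$
\end{theorem}

Summation over~$p$ gives an inequality involving all CM-points~$P$ of a non-special curve of degree~$d$. If $p(P)$ is the least odd prime that splits in the CM-fields of both coordinates of~$P$, then
$$
\sum_P p(P)^{-6}\le 4\left(\frac{13}{9}\right)^2\left(\frac{\pi^2}8-1\right)d^2<2d^2 .
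$$

At the opposite extreme, where no small prime splits, we obtain the exact answer.

\begin{theorem}
\label{thexact}
For every~$d$ there is a number ${B=B(d)}$ with the following properties.
\begin{enumerate}
\item
\label{ishort}
Suppose that ${d^2+d+1}$ distinct CM-points lie on a non-special curve of degree~$d$, and let~$\xi$ be one of their coordinates, of discriminant exceeding~$B$ in absolute value. Then ${\Phi_N(\xi,\xi')=0}$ for some coordinate ${\xi'\ne\xi}$ of these points and some~$N$ with ${2\le N\le B}$.

\item
\label{iinert}
Let~$\Sc$ be the set of singular moduli of conductor~$1$ in whose CM-field all primes up to~$B$ are inert. Then ${c_d(\Sc)=d^2+d}$.
\end{enumerate}
\end{theorem}

The discriminants in Part~\ref{iinert} form a set of positive density. We can also replace the constant $194$ of Theorem~\ref{thstar} by any number greater than~$1$, if we allow an exceptional set whose dimension is bounded independently of~$d$.

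\begin{theorem}
\label{thdim}
Let ${\eps>0}$. In the space of all curves of degree~$d$, the non-special curves with at least ${(1+\eps)d^2}$ CM-points lie in an algebraic subset of dimension at most ${2+2/\eps}$.
\end{theorem}

\begin{remark}
These results suggest that ${c_d^\ast=d^2+d}$ for all~$d$. We do not prove this for any ${d\ge2}$; by Theorem~\ref{thexact}, a counterexample would have to come from isogenies of bounded degree between distinct coordinates. Nor do we prove that ${c_d=O(d^2)}$ without a local condition. Theorem~\ref{thsplit} is completely explicit, and its proof uses no estimates for class numbers or heights. The number $B(d)$ and the exceptional sets in Theorems~\ref{thstar} and~\ref{thdim} come from Pila's theorem, and we do not estimate them.
\end{remark}

Our model is the theorem of Beukers and Smyth~\cite{BS02}, by which a curve of degree~$d$ in $\mathbb G_m^2$ that is not a torsion coset has at most $11d^2$ torsion points. They move each torsion point by a Galois automorphism chosen for that point, in such a way that only a bounded number of auxiliary curves arise. We do the same, using automorphisms that move each coordinate by at most two steps in a $p$-isogeny tree. For Theorem~\ref{thsplit} they come from a decomposition group at~$p$. For Theorem~\ref{thstar} we first use Pila's theorem, as in~\cite{BLM17}, to replace the singular moduli by functions ${j(mz+\mu)}$, and the automorphisms are translations of~$z$.

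The difficulty is that the auxiliary curves may contain the given one. Indeed, a non-special curve can be contained in its own Hecke image~\cite[Remark~7.2]{Ed98}. The usual remedy is to take~$p$ larger than the degree, which would destroy the bound $O(d^2)$. Instead we keep~$p$ fixed and replace the curve by an isogenous one, found as the fixed point of a group acting on a product of two trees.

The idea of intersecting a curve with its Hecke images is due to Edixhoven~\cite{Ed98}. Galois action at one fixed prime was used in André--Oort problems by Moonen~\cite{Mo98} and Scanlon~\cite{Sc06}. Points of a transcendental isogeny class on a variety were counted through differential algebra by Freitag and Scanlon~\cite{FS18}, and Binyamini~\cite{Bi17} obtained the right dependence on the degree. His result is the closest predecessor of Proposition~\ref{pjmaps} below, and could presumably replace it at the price of a much larger constant. That method does not apply to Theorem~\ref{thsplit}.

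\paragraph{Plan of the article}
In Section~\ref{spila} we deform configurations of CM-points by means of Pila's theorem, and prove Theorem~\ref{thdim}. In Section~\ref{sml} we state the Main Lemma and deduce the upper bound of Theorem~\ref{thstar}. The upper bound of Theorem~\ref{thsplit} is deduced in Section~\ref{ssplit}. Section~\ref{sexact} contains the lower bounds and the proof of Theorem~\ref{thexact}. The Main Lemma is proved in Section~\ref{sproof}, after a study of isogeny trees in Section~\ref{strees}.

\section{Special Varieties and Deformations}
\label{spila}

Following~\cite{BLM17}, we call a function ${j(mz+\mu)}$ on~$\HH$, with ${m,\mu\in\Q}$ and ${m>0}$, a \textsl{non-constant $j$-map} of \textsl{level}~$m$. Two distinct non-constant $j$-maps $f,g$ satisfy ${\Phi_N(f,g)=0}$ for some ${N\ge2}$. Let~$\JJ$ be the set consisting of the non-constant $j$-maps and all complex constants. Let~$\FF$ be the field of meromorphic functions generated by~$\JJ$, and $\bar\FF$ an algebraic closure of~$\FF$.

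We use the description of special varieties given in \cite[Section~2]{BLM17}. On a special subvariety~$W$ of an affine space, some coordinates are constant and equal to singular moduli. The others fall into ${\dim W}$ non-empty sets, which we call \textsl{blocks}. The coordinates in a block are parametrized by non-constant $j$-maps of one variable ${z\in\HH}$, and different blocks have independent variables.

\begin{theorem}[Pila \cite{Pi11}]
\label{thpila}
Among the special varieties contained in a given algebraic subset of a complex affine space, only finitely many are maximal.
\end{theorem}

Fix~$d$ and an integer ${n>d^2}$. Let ${Z\subset(\C^2)^n}$ be the set of $n$-tuples of points at which some non-zero polynomial of degree at most~$d$ vanishes. It is defined by the vanishing of certain minors. Let ${U\subset Z}$ consist of the tuples of distinct points that lie on a curve of degree~$d$. For a tuple in~$U$ the polynomial is unique up to a scalar, by Bézout's theorem.

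Uniqueness is an open condition on~$Z$, and where it holds the polynomial is given by Cramer's rule. To be irreducible of degree~$d$ is an open condition on the polynomial. Hence~$U$ is Zariski open in~$Z$, and the map~$\kappa$ sending a tuple to its curve is a morphism on~$U$.

A \textsl{configuration} is an $n$-tuple~$s$ of distinct CM-points on a non-special curve~$C$ of degree~$d$. It lies in a maximal special subvariety~$W$ of~$Z$. Suppose that ${\dim W>0}$, and choose a block of~$W$. Replace the coordinates of~$s$ in this block by the corresponding $j$-maps, and leave the others unchanged. We obtain a tuple $s(z)$ of points of~$\JJ^2$, with ${s(z_0)=s}$ for some~$z_0$. We call it the \textsl{deformation} of~$s$ along the block.

\begin{proposition}
\label{pdeform}
The points of $s(z)$ are distinct and lie on a unique curve~$\CC$ of degree~$d$ over~$\bar\FF$. This curve is not defined over~$\C$ and is not a line parallel to an axis. At most~$d^2$ points of $s(z)$ have both coordinates constant.
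\end{proposition}

\paragraph{Proof}
The tuple $s(z)$ is an $\bar\FF$-point of~$Z$ which specializes to a point of the open set~$U$. So it is an $\bar\FF$-point of~$U$, which is the first assertion.

If~$\CC$ were defined over~$\C$, its equation would vanish on $s(z)$ for every value of~$z$, and ${z=z_0}$ would give ${\CC=C}$. But a non-constant point of $s(z)$ traces out a special curve, so~$C$ would be special. If~$\CC$ were a line parallel to an axis, then so would be~$C$, and such a line through a CM-point is special. Finally, the constant points of $s(z)$ lie on the two distinct curves~$\CC$ and~$C$. \qed

\paragraph{Proof of Theorem~\ref{thdim}}
Take ${n=\lceil(1+\eps)d^2\rceil}$, and let~$W$ be a maximal special subvariety of~$Z$ that contains a configuration. By Proposition~\ref{pdeform}, each block contains a coordinate of each of at least ${n-d^2}$ points. There are only $2n$ coordinates, so
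$$
\dim W\le \frac{2n}{n-d^2}\le 2+\frac2\eps .
$$
The curves in question belong to the sets $\kappa(W\cap U)$, which are finite in number by Theorem~\ref{thpila}. \qed

\section{Main Lemma and the Upper Bound in Theorem~\ref{thstar}}
\label{sml}

Let~$\Omega$ be an algebraically closed field of characteristic~$0$ and of the cardinality of the continuum. As an abstract field it is isomorphic to~$\C$. We will use ${\Omega=\C}$ and ${\Omega=\bar\FF}$.

A curve over~$\Omega$ is \textsl{admissible} if it is neither a line parallel to an axis nor one of the curves $Y_0(N)$. Two curves are \textsl{isogenous} if they have generic points $(x,y)$ and $(x_0,y_0)$, in some extension of~$\Omega$, such that ${\Phi_M(x,x_0)=\Phi_N(y,y_0)=0}$ for some~$M$ and~$N$.

Fix a prime~$p$ and put
$$
r=p^2+p+1 .
$$
A set ${\Sc\subset\Omega}$ is \textsl{$p$-stable} if for every ${\xi\in\Sc}$ it contains all roots of $\Phi_p(\xi,Y)$. We say that~$\xi'$ is \textsl{near}~$\xi$ if ${\xi'=\xi}$ or ${\Phi_{p^2}(\xi,\xi')=0}$. A point $(\xi',\eta')$ is \textsl{near} $(\xi,\eta)$ if~$\xi'$ is near~$\xi$ and~$\eta'$ is near~$\eta$. It is \textsl{strictly near} $(\xi,\eta)$ if, in addition, at least one of $\Phi_{p^2}(\xi,\xi')$ and $\Phi_{p^2}(\eta,\eta')$ vanishes. We do not require the two points to be distinct.

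Let~$S$ be a finite set of points on a curve~$C$. A \textsl{ladder} for $(C,S)$ is a family of automorphisms~$\sigma_k$ of~$\Omega$, indexed by a finite interval of integers, together with an index $k(P)$ for every ${P\in S}$, such that:
\begin{itemize}
\item[(L1)]
the point $\sigma_k(P)$ is near~$P$ for every index ${k\ge k(P)}$;
\item[(L2)]
for ${k=k(P)}$, either $\sigma_k(P)$ is strictly near~$P$, or ${\sigma_k(C)\ne C}$.
\end{itemize}

\begin{lemma}[``Main Lemma'']
\label{lmain}
Let~$C$ be an admissible curve of degree~$d$ over~$\Omega$. Then there is a curve~$C_0$, isogenous to~$C$, with the following property. If~$\Sc$ is a $p$-stable set, and $(C_0,S)$ has a ladder for every finite ${S\subset C_0\cap\Sc^2}$, then
$$
|C\cap\Sc^2|\le (4r^2-2)d^2 .
$$
\end{lemma}

The proof is given in Section~\ref{sproof}. The first application is to $j$-maps.

\begin{proposition}
\label{pjmaps}
Let~$\CC$ be a curve of degree~$d$ over~$\bar\FF$ which is not defined over~$\C$ and is not a line parallel to an axis. Then ${|\CC\cap\JJ^2|\le 194d^2}$.
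\end{proposition}

\paragraph{Proof}
Take ${\Omega=\bar\FF}$ and ${p=2}$, so that ${4r^2-2=194}$. The set~$\JJ$ is $2$-stable and~$\CC$ is admissible. Let~$\CC_0$ be the curve given by the Main Lemma. It is not defined over~$\C$ either: otherwise the coordinates of its generic point would be algebraically dependent over~$\C$, and the same would hold for~$\CC$. We must construct a ladder for a finite set ${S\subset\CC_0\cap\JJ^2}$.

Choose an odd positive integer~$M$ such that ${Mm\in\Z[1/2]}$ for the level~$m$ of every non-constant coordinate of a point of~$S$. For ${k\in\Z}$ define an automorphism~$\theta_k$ of~$\FF$ by
$$
(\theta_kf)(z)=f(z+2^{k-1}M).
$$
For ${f=j(mz+\mu)}$ we have
\begin{equation}
\label{etrans}
\theta_kf=f\quad\text{if $2^kMm$ is an even integer},\qquad
\Phi_4(f,\theta_kf)=0\quad\text{if $2^kMm$ is an odd integer}.
\end{equation}
The second relation holds because ${w\mapsto w+1/2}$ is given by a primitive integer matrix of determinant~$4$.

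For a point ${P\in S}$ with a non-constant coordinate, let $k(P)$ be the least~$k$ such that ${2^kMm\in\Z}$ for the levels~$m$ of its non-constant coordinates. By~\eqref{etrans}, the point $\theta_k(P)$ is near~$P$ for ${k\ge k(P)}$, and strictly near~$P$ for ${k=k(P)}$.

We claim that for arbitrarily large negative~$k$, some extension of~$\theta_k$ to~$\bar\FF$ moves~$\CC_0$. Normalize the equation of~$\CC_0$ so that one coefficient is~$1$. If the claim is false, then for all large negative~$k$ every extension of~$\theta_k$ fixes all the coefficients. The extensions of~$\theta_k$ form a coset of $\Gal(\bar\FF/\FF)$, so the coefficients lie in~$\FF$. They are thus meromorphic functions with arbitrarily small periods, hence constants. This contradiction proves the claim.

Choose~$k_0$, smaller than all the $k(P)$ defined so far, and an extension $\sigma_{k_0}$ of~$\theta_{k_0}$ that moves~$\CC_0$. The constant points ${P\in S}$ are fixed by every~$\theta_k$; for them put ${k(P)=k_0}$. For ${k_0<k\le\max k(P)}$ let~$\sigma_k$ be any extension of~$\theta_k$. This is a ladder. \qed

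\bigskip

Now we prove that ${c_d^\ast\le194d^2}$. Take ${n=194d^2+1}$ in Section~\ref{spila}. Propositions~\ref{pdeform} and~\ref{pjmaps} show that no configuration lies in a maximal special subvariety of~$Z$ of positive dimension. By Theorem~\ref{thpila} there are only finitely many configurations, and each of them determines its curve. \qed

\section{Singular Moduli at a Split Prime}
\label{ssplit}

In this section ${\Omega=\C}$ and~$p$ is an odd prime. For a singular modulus~$\xi$, let $\nu(\xi)$ be the exponent of~$p$ in its conductor.

\begin{lemma}
\label{lcm}
There are automorphisms ${\sigma_0,\sigma_1,\sigma_2,\ldots}$ of~$\C$ such that every ${\xi\in\Sc_p}$ satisfies
$$
\sigma_k(\xi)=\xi\quad\text{for $k>\nu(\xi)$},\qquad
\Phi_{p^2}\bigl(\xi,\sigma_k(\xi)\bigr)=0\quad\text{for $k=\nu(\xi)$}.
$$
\end{lemma}

\paragraph{Proof}
Put ${t_0=p^2}$ and ${t_k=1+p^{k-1}}$ for ${k\ge1}$. Since~$p$ is odd, $t_k$ is a $p$-adic unit for ${k\ge 1}$. Fix an embedding ${\bar\Q\hookrightarrow\bar\Q_p}$. Choose an element of $\Gal(\bar\Q_p/\Q_p)$ which acts on the maximal abelian extension of~$\Q_p$ as the local Artin symbol of~$t_k$. Restrict it to~$\bar\Q$, and let~$\sigma_k$ be an extension of this restriction to~$\C$.

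Let ${\xi=j(\ga)}$, where~$\ga$ is a lattice in an imaginary quadratic field~$K$ in which~$p$ splits. Write ${K\otimes\Q_p=\Q_p\times\Q_p}$, the first factor corresponding to our embedding. Then~$\sigma_k$ fixes~$K$. By the compatibility of local and global class field theory, it acts on the maximal abelian extension of~$K$ as the Artin symbol of the idèle~$s$ equal to $(t_k,1)$ at~$p$ and to~$1$ elsewhere. The main theorem of complex multiplication \cite[Sections~5.3 and~5.4]{Sh71} gives
$$
\sigma_k(\xi)=j(\ga'),\qquad \ga'=s^{-1}\ga .
$$
The lattices~$\ga$ and~$\ga'$ agree away from~$p$. Put ${\nu=\nu(\xi)}$. A lattice in~$K$ is locally principal over its multiplier ring. So, up to a common factor from ${(K\otimes\Q_p)^\times}$, we have
$$
\ga\otimes\Z_p=\Lambda_\nu:=\{(u,v)\in\Z_p^2: u\equiv v\bmod p^\nu\},\qquad
\ga'\otimes\Z_p=(t_k^{-1},1)\Lambda_\nu .
$$

If ${k>\nu}$, then~$t_k$ is a unit congruent to~$1$ modulo~$p^\nu$, and ${\ga'=\ga}$. If ${k=\nu=0}$, then ${\ga'/\ga}$ is cyclic of order~$p^2$. If ${k=\nu\ge1}$, then~$\Lambda_\nu$ and ${(t_k^{-1},1)\Lambda_\nu}$ are distinct sublattices of index~$p$ in~$\Lambda_{\nu-1}$, so ${\ga'/p\ga}$ is cyclic of order~$p^2$. \qed

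\bigskip

Let~$C$ be a non-special curve of degree~$d$. If it is a line parallel to an axis, it has no CM-points. Otherwise it is admissible. The set~$\Sc_p$ is $p$-stable, because isogenies preserve the CM-field. For ${P=(\xi,\eta)\in\Sc_p^2}$ put
$$
k(P)=\max\{\nu(\xi),\nu(\eta)\}.
$$
By Lemma~\ref{lcm}, the point $\sigma_k(P)$ is equal to~$P$ for ${k>k(P)}$, and strictly near~$P$ for ${k=k(P)}$. Thus any finite subset of~$\Sc_p^2$, on any curve, has a ladder. The Main Lemma now gives the upper bound in Theorem~\ref{thsplit}. \qed

\section{The Number $d^2+d$}
\label{sexact}

The lower bounds in Theorems~\ref{thstar},~\ref{thsplit} and~\ref{thexact} all follow from one construction.

\begin{proposition}
\label{plower}
Let~$\Sc$ be an infinite set of singular moduli. Then infinitely many non-special curves of degree~$d$ contain at least ${d^2+d}$ points of~$\Sc^2$.
\end{proposition}

\paragraph{Proof}
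For distinct ${\xi_0,\ldots,\xi_d\in\C}$ put
$$
Q(X)=\prod_{i=0}^d(X-\xi_i),\qquad F(X,Y)=\frac{Q(X)-Q(Y)}{X-Y}.
$$
Then~$F$ has degree~$d$ and vanishes at the ${d^2+d}$ points $(\xi_i,\xi_\ell)$ with ${i\ne\ell}$.

For ${Q=X^{d+1}-X}$ we have ${F=H-1}$, where~$H$ is a binary form of degree~$d$ without repeated factors. The corresponding projective curve is smooth, so this~$F$ is irreducible. Hence~$F$ is irreducible for all $(\xi_0,\ldots,\xi_d)$ in a non-empty Zariski open set. The points of $\Sc^{d+1}$ are Zariski dense in this set. The coefficient of~$X^d$ in~$F$ is~$1$, and that of $X^{d-1}$ is ${-(\xi_0+\cdots+\xi_d)}$, so these points give infinitely many distinct curves. None is a line parallel to an axis, and only finitely many curves $Y_0(N)$ have degree~$d$. \qed

\bigskip

The matching upper bound rests on the following lemma.

\begin{lemma}
\label{lleaf}
Let~$t$ be transcendental over~$\C$, and let~$\CC$ be an absolutely irreducible curve of degree~$d$ defined over $\C(t)$. Assume that~$\CC$ is not defined over~$\C$ and is not a line parallel to an axis. Then~$\CC$ has at most ${d^2+d}$ points with both coordinates in ${\C\cup\{t\}}$.
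\end{lemma}

\paragraph{Proof}
Write the equation of~$\CC$ as
$$
F(X,Y;t)=F_0(X,Y)+F_1(X,Y)t+\cdots+F_e(X,Y)t^e,
$$
where ${F_i\in\C[X,Y]}$, ${\deg F_i\le d}$ and ${F_e\ne0}$. The points of~$\CC$ with constant coordinates are zeros of~$F_e$. This polynomial does not vanish on~$\CC$, since~$\CC$ is not defined over~$\C$. So there are at most ${d\deg F_e}$ constant points.

Suppose that~$\CC$ has~$\alpha$ points $(a,t)$ with ${a\in\C}$, and~$\beta$ points $(t,b)$ with ${b\in\C}$. Put ${\gamma=1}$ if ${(t,t)\in\CC}$, and ${\gamma=0}$ otherwise. All these points lie on the two lines ${X=t}$ and ${Y=t}$, so ${\alpha+\beta+\gamma\le2d}$. If ${\deg F_e\le d-1}$, the total number of points is at most ${d(d-1)+2d=d^2+d}$.

Now assume that ${\deg F_e=d}$, and let~$H$ be the leading form of~$F_e$. The polynomial ${F(t,Y;t)\in\C[t,Y]}$ has leading form $t^eH(t,Y)$. It is divisible by~$\beta$ distinct factors ${Y-b}$, so $Y^\beta$ divides~$H$. In the same way $X^\alpha$ divides~$H$. The coefficient of $t^{d+e}$ in $F(t,t;t)$ is $H(1,1)$, so ${(X-Y)^\gamma}$ divides~$H$. Hence ${\alpha+\beta+\gamma\le d}$, and the total is again at most ${d^2+d}$. \qed

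\paragraph{Proof of Theorem~\ref{thexact}}
Take ${n=d^2+d+1}$ in Section~\ref{spila}, and fix parametrizations of the finitely many maximal special subvarieties of~$Z$. Choose~$B$ so that their constant coordinates have discriminants at most~$B$ in absolute value, and so that ${B\ge4N}$ whenever two $j$-maps $f,g$ of one block satisfy ${\Phi_N(f,g)=0}$.

Let~$s$ be a configuration, lying in a maximal special subvariety~$W$, and let~$\xi$ be a coordinate of~$s$ as in Part~\ref{ishort}. Its position belongs to a block of~$W$, so ${\xi=f(z_0)}$ for a $j$-map~$f$ of that block. Suppose that all $j$-maps of the block are equal to~$f$. Then the deformation $s(z)$ has coordinates in ${\C\cup\{f\}}$, and its curve, being unique, is defined over $\C(f)$. By Proposition~\ref{pdeform}, this contradicts Lemma~\ref{lleaf}.

Hence the block contains a $j$-map ${g\ne f}$, and ${\Phi_N(f,g)=0}$ with ${2\le N\le B/4}$. The coordinate ${\xi'=g(z_0)}$ satisfies ${\Phi_N(\xi,\xi')=0}$. It differs from~$\xi$, because the roots of $\Phi_N(X,X)$ have discriminants at most $4N$ in absolute value. This proves Part~\ref{ishort}.

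Let~$\Sc$ be as in Part~\ref{iinert}. It is infinite, so ${c_d(\Sc)\ge d^2+d}$ by Proposition~\ref{plower}. The discriminants of its elements have no prime divisor up to~$B$, so they exceed~$B$ in absolute value. If ${c_d(\Sc)>d^2+d}$, then Part~\ref{ishort} gives a cyclic isogeny of degree~$N$, with ${2\le N\le B}$, between two elliptic curves with invariants in~$\Sc$. Both have complex multiplication by the same maximal order~$\OO$, and the kernel is an $\OO$-module. For a prime ${\ell\mid N}$, the $\ell$-torsion of the kernel is then an $\OO$-module with~$\ell$ elements. This is impossible because~$\ell$ is inert. \qed

\section{Isogeny Trees}
\label{strees}

We return to the notation of Section~\ref{sml}. Let~$C$ be an admissible curve over~$\Omega$ with generic point $(x,y)$. Put ${K=\Omega(x,y)}$, and let~$L$ be an algebraic closure of~$K$. Let~$E_x$ and~$E_y$ be elliptic curves over~$K$ with invariants~$x$ and~$y$. Since~$C$ is admissible, both~$x$ and~$y$ are transcendental over~$\Omega$, and~$E_x$ and~$E_y$ are not isogenous over~$L$.

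The next lemma is well known; we recall the argument.

\begin{lemma}
\label{lmono}
The image of $\Gal(L/K)$ in ${\SL_2(\Z_p)\times\SL_2(\Z_p)}$, given by the Tate modules of~$E_x$ and~$E_y$, is open.
\end{lemma}

\paragraph{Proof}
We may assume that ${\Omega=\C}$. Extend~$E_x$ and~$E_y$ to elliptic schemes over a smooth curve with function field~$K$. The image in question is the closure of their joint monodromy group ${\Pi\subset\SL_2(\Z)^2}$. As~$x$ and~$y$ are non-constant, both projections of~$\Pi$ have finite index in $\SL_2(\Z)$. By Goursat's lemma, the Lie algebra of the closure is either ${\mathfrak{sl}_2\times\mathfrak{sl}_2}$ or the graph of conjugation by an element of $\GL_2(\Q_p)$.

In the second case the two representations of a finite index subgroup of~$\Pi$ are isomorphic over~$\Q_p$, hence over~$\Q$. But for elliptic schemes with non-constant invariants over a smooth complex curve, every morphism between the local systems $H_1(\,\cdot\,,\Z)$ comes from a homomorphism of elliptic schemes \cite[Corollaire~4.4.13]{De71}. So~$E_x$ and~$E_y$ would be isogenous over~$L$, which they are not. \qed

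\bigskip

Let~$\TT_x$ be the set of ${u\in L}$ such that ${\Phi_{p^k}(x,u)=0}$ for some ${k\ge0}$, and join~$u$ and~$u'$ by an edge if ${\Phi_p(u,u')=0}$. Since~$E_x$ has no complex multiplication, $\TT_x$ is the tree of homothety classes of lattices in its rational Tate module. Two vertices $u,u'$ are at distance~$k$ exactly when ${\Phi_{p^k}(u,u')=0}$. The group $\SL_2(\Z_p)$ acts transitively on the vertices at distance~$k$ from~$x$, and there are at least~$p^k$ of them. The tree~$\TT_y$ is defined in the same way.

Let~$\Gamma$ be the set of automorphisms~$g$ of the field~$L$ with the following properties:
\begin{itemize}
\item
${g(\Omega)=\Omega}$ (we do not require~$g$ to be the identity on~$\Omega$);
\item
$g(x)$ is a vertex of~$\TT_x$ at even distance from~$x$;
\item
$g(y)$ is a vertex of~$\TT_y$ at even distance from~$y$.
\end{itemize}
The modular polynomials have integer coefficients. So every ${g\in\Gamma}$ induces automorphisms of both trees, which move every vertex by an even distance. In particular~$\Gamma$ is a group. It contains $\Gal(L/K)$.

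\begin{lemma}
\label{lfixed}
The group~$\Gamma$ fixes a vertex ${x_0\in\TT_x}$ and a vertex ${y_0\in\TT_y}$.
\end{lemma}

\paragraph{Proof}
By Lemma~\ref{lmono}, the image of $\Gal(L/K)$ contains ${V\times\{1\}}$, where~$V$ is a subgroup of some finite index~$i$ in $\SL_2(\Z_p)$. Let ${g\in\Gamma}$, and let~$k$ be the distance from~$x$ to $g(x)$. The elements of $\Gal(L/K)$ mapping to ${V\times\{1\}}$ fix~$\Omega$ and~$\TT_y$ pointwise, and the orbit of $g(x)$ under them has at least $p^k/i$ elements. Therefore
$$
p^k/i\le\bigl[\Omega(g(x),g(y)):\Omega(g(y))\bigr]=[K:\Omega(y)],
$$
the equality holding because ${g(\Omega)=\Omega}$. Thus the orbit of~$x$ under~$\Gamma$ is bounded, and so finite.

The finite subtree spanned by this orbit has a centre, which is a vertex or an edge, and is preserved by~$\Gamma$. No element of~$\Gamma$ exchanges the two ends of an edge, so~$\Gamma$ fixes a vertex. The same argument applies to~$\TT_y$. \qed

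\bigskip

Let~$C_0$ be the curve over~$\Omega$ with generic point $(x_0,y_0)$. It is isogenous to~$C$.

\begin{proposition}
\label{preduced}
\begin{enumerate}
\item
\label{idegree}
We have ${x_0,y_0\in K}$, and
$$
[K:\Omega(x_0)]=[K:\Omega(x)],\qquad [K:\Omega(y_0)]=[K:\Omega(y)].
$$

\item
\label{irigid}
Let~$\sigma$ be an automorphism of~$\Omega$, and let ${(x',y')\in L^2}$ be a point of $\sigma(C_0)$ which is near $(x_0,y_0)$. Then ${(x',y')=(x_0,y_0)}$.
\end{enumerate}
\end{proposition}

\paragraph{Proof}
The elements $x_0,y_0$ lie in~$K$ because~$\Gamma$ contains $\Gal(L/K)$. Each modular polynomial is absolutely irreducible and has the same degree in both variables. So the subfield $\Omega(x,x_0)$ of~$K$ has the same degree over $\Omega(x)$ and over $\Omega(x_0)$, and likewise for~$y$. This proves Part~\ref{idegree}.

In Part~\ref{irigid}, the element~$x'$ is transcendental over~$\Omega$, so $(x',y')$ is a generic point of $\sigma(C_0)$. Hence~$\sigma$ extends to an isomorphism ${\Omega(x_0,y_0)\to\Omega(x',y')}$ taking $(x_0,y_0)$ to $(x',y')$. Both fields have algebraic closure~$L$, so this isomorphism extends to an automorphism~$g$ of~$L$. It moves each of $x_0,y_0$ within its tree by the distance~$0$ or~$2$. It therefore preserves both trees and moves all their vertices by even distances. Thus ${g\in\Gamma}$, and~$g$ fixes~$x_0$ and~$y_0$. \qed

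\section{Proof of the Main Lemma}
\label{sproof}

We show that the curve~$C_0$ of Section~\ref{strees} has the required property. Let~$F$ be its equation. Since~$C$ has degree~$d$, Proposition~\ref{preduced} gives
\begin{equation}
\label{edeg}
[K:\Omega(x_0)]\le d,\qquad [K:\Omega(y_0)]\le d .
\end{equation}
In particular,~$F$ has degree at most~$d$ in each variable.

\subsection{Two auxiliary polynomials}

Let ${X_1=X}$, and let ${X_2,\ldots,X_r}$ be the ${p^2+p}$ roots of $\Phi_{p^2}(X,\,\cdot\,)$. Define ${Y_1,\ldots,Y_r}$ in the same way. For a non-zero ${H\in\Omega[X,Y]}$ put
$$
H^\sharp=\prod_{1\le i,\ell\le r}H(X_i,Y_\ell),\qquad
H^\flat=\prod_{\substack{1\le i,\ell\le r\\ (i,\ell)\ne(1,1)}}H(X_i,Y_\ell).
$$
These are polynomials in $X,Y$, because $\Phi_{p^2}$ is monic in each variable, and ${H^\sharp=HH^\flat}$. Up to sign, $H^\sharp$ is obtained from~$H$ by taking two resultants, one for each variable, with the polynomial ${\Phi_1\Phi_{p^2}}$, which has degree~$r$ in each of its variables. So if~$H$ has degree at most~$d$ in each variable, the partial degrees of~$H^\sharp$ are at most $r^2d$, and those of~$H^\flat$ are at most ${(r^2-1)d}$. Indeed, passing from~$H$ to~$H^\sharp$ multiplies each partial degree by at most~$r^2$.

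For a point ${P\in L^2}$, we have ${H^\sharp(P)=0}$ exactly when some zero of~$H$ is near~$P$, and ${H^\flat(P)=0}$ exactly when some zero of~$H$ is strictly near~$P$.

The point $(x_0,y_0)$ is not strictly near itself, since its coordinates are transcendental. It lies on $\sigma(C_0)$ only if ${\sigma(C_0)=C_0}$. Part~\ref{irigid} of Proposition~\ref{preduced} therefore gives
\begin{equation}
\label{enonzero}
F^\flat(x_0,y_0)\ne0,\qquad\text{and}\qquad
(F^\sigma)^\sharp(x_0,y_0)\ne0\quad\text{whenever }\sigma(C_0)\ne C_0 .
\end{equation}
Here $F^\sigma$ is the equation of $\sigma(C_0)$, obtained by applying~$\sigma$ to the coefficients of~$F$.

\subsection{Passing from $C$ to $C_0$}

Let $\widetilde C$ be the smooth projective curve with function field~$K$. Take any~$n$ distinct points of ${C\cap\Sc^2}$, and choose points ${Q_1,\ldots,Q_n\in\widetilde C}$ above them.

We have ${\Phi_{p^k}(x,x_0)=0}$ for some~$k$. So the function~$x_0$ is integral over $\Omega[x]$, and is finite at each~$Q_i$. Its value there is linked to $x(Q_i)$ by a chain of $p$-isogenies, and hence belongs to the $p$-stable set~$\Sc$. The same holds for~$y_0$. Thus the points
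$$
\bigl(x_0(Q_i),y_0(Q_i)\bigr)\qquad(i=1,\ldots,n),
$$
which need not be distinct, form a finite subset~$S$ of ${C_0\cap\Sc^2}$. By assumption, $(C_0,S)$ has a ladder $(\sigma_k)$.

\subsection{Conclusion}

Suppose first that every~$\sigma_k$ preserves~$C_0$. By~(L2), for every ${P\in S}$ the point $\sigma_{k(P)}(P)$ is strictly near~$P$, and it lies on~$C_0$. So the polynomial ${G=F^\flat}$ vanishes on~$S$.

Otherwise let~$h$ be the largest index such that ${\sigma_h(C_0)\ne C_0}$, and put
$$
G=F^\flat\cdot(F^{\sigma_h})^\sharp .
$$
Let ${P\in S}$. If ${k(P)>h}$, then $\sigma_{k(P)}$ preserves~$C_0$, and ${F^\flat(P)=0}$ as before. If ${k(P)\le h}$, then $\sigma_h(P)$ is near~$P$ by~(L1) and lies on $\sigma_h(C_0)$, so ${(F^{\sigma_h})^\sharp(P)=0}$.

In both cases~$G$ vanishes on~$S$ and has degree at most ${(2r^2-1)d}$ in each variable. By~\eqref{enonzero}, the rational function $G(x_0,y_0)$ on~$\widetilde C$ is not zero. By~\eqref{edeg}, it has at most ${2(2r^2-1)d^2}$ poles, counted with multiplicity. It vanishes at the distinct points ${Q_1,\ldots,Q_n}$. Hence ${n\le(4r^2-2)d^2}$, which proves the Main Lemma. \qed

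\end{document}
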